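\documentclass[final]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\begin{document}

\begin{frontmatter}
\title{A short proof of the existence of rainbow matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an edge-coloured graph on $n$ vertices in which each vertex meets edges of at least $k$ different colours.
Lo proved that if $n \ge 7k/2+2$, then $G$ has a rainbow matching of size $k$, that is, $k$ disjoint edges of different colours.
We give a short, self-contained proof, which needs only $n \ge 3k$.
For every $k \ge 2$ the conclusion can fail when $n = 3k-2$, so this bound is within one of the best possible.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $G$ be a finite simple graph with a colour on each edge.
The colouring is \emph{proper} if edges with a common end always differ in colour; we do not assume this.
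A matching is \emph{rainbow} if no colour occurs on it twice.
The \emph{colour degree} $d^c(v)$ of a vertex $v$ counts the colours that occur on the edges at~$v$, and $\delta^c(G)$ denotes the minimum of $d^c(v)$ over all vertices.

Rainbow matchings generalise the transversals of Latin squares, the subject of Ryser's conjecture~\cite{ryser}.
Settling a conjecture of Li and Wang~\cite{LiWang}, Kostochka and Yancey~\cite{KY} proved that $\delta^c(G) \ge k \ge 4$ forces a rainbow matching of size $\lceil k/2 \rceil$.
Wang~\cite{Wang} asked whether, for proper colourings, size $k$ is forced once the number $n$ of vertices is large in terms of~$k$.
This is so for $n \ge 98k/23$ by Diemunsch et al.~\cite{Diemunsch}, and for $n \ge 4k-3$ by Gy\'arf\'as and S\'ark\"ozy~\cite{GS}.

For arbitrary colourings, Kostochka, Pfender and Yancey~\cite{KPY} reached the same conclusion for $n > 17k^2/4$.
Lo and Tan~\cite{LoTan} lowered this to $n \ge 4k-4$ for $k \ge 4$, and asked for the true threshold.
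The best bounds that we know of are due to Lo~\cite{Lo}: $n \ge 7k/2+2$ in general, and $n \ge (3+\varepsilon)k+\varepsilon^{-2}$ for bipartite graphs, where $0 < \varepsilon \le 1/2$.
We give a short proof of the following theorem, which contains both of these results.

\begin{thm} \label{thm:main}
Let $k \ge 1$ and let $G$ be an edge-coloured graph with $\delta^c(G) \ge k$.
If $G$ has at least $3k$ vertices, then it has a rainbow matching of size~$k$.
\end{thm}

For $k=3$ the bound is exact, as two disjoint copies of $K_4$, properly coloured with the same three colours, show (see~\cite{GS,LoTan}).
In general it can be lowered by at most one.

\begin{prp} \label{prp:lower}
For each $k \ge 2$, some edge-coloured graph $G$ on $3k-2$ vertices has $\delta^c(G) = k$ and no rainbow matching of size~$k$.
\end{prp}

Our proof borrows two devices, although it relies on no earlier result.
The first is Lo's \emph{adapter}, together with his way of enlarging an adapter, deleting it, and applying induction under a degree condition on uncovered vertices only~\cite[Proposition~2.4 and Lemma~2.5]{Lo}.
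The second is the exchange of a matching edge for an edge at an uncovered vertex, which drives the chain arguments of~\cite{GS,LoTan} and~\cite[Lemma~2.2]{Lo}.
In~\cite{Lo} the two devices act on disjoint parts of the graph.
They are combined by means of a lexicographically maximal partition, a distinction between large and small adapters, and an averaging argument.
Our observation is that the vertex added last to an adapter can itself perform an exchange, because at most two other vertices of the adapter can obstruct it.
All adapters are then treated alike, one at a time, and a single induction replaces those three steps and the separate chain lemma.

Section~\ref{sec:existence} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:lower} that of Proposition~\ref{prp:lower}.

\section{Existence of a rainbow matching of size $k$} \label{sec:existence}

The colour of an edge $e$ is $c(e)$, and the number of vertices of $G$ is $|G|$, which may be zero.
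A matching $M$ is regarded as a set of edges, and $c(M)$ is its set of colours.
All colours come from one fixed palette.
An \emph{element} of $G$ is a vertex of $G$ or a colour of the palette.
An edge \emph{uses} its two ends and its colour, and a matching \emph{avoids} an element if none of its edges uses it.

Let $\nu(G)$ be the largest size of a rainbow matching in~$G$.
A rainbow matching of this size is called \emph{optimal}, and a vertex is \emph{free in $G$} if some optimal matching of $G$ avoids it.

We first choose the part of $G$ to be deleted in the induction step.
Property~(i) below says that $W$ is an adapter in the sense of~\cite{Lo}, and (iii) records the special position of its last vertex.

\begin{lma} \label{lma:adapter}
Let $G$ be an edge-coloured graph with $|G| > 2\nu(G)$.
There are a colour set $C$, a set $W$ of $3|C|+1$ vertices and a vertex $z \in W$ with the following properties, where $H$ arises from $G$ by deleting $W$ and all edges with colours in~$C$.
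\begin{enumerate}
\item[\rm (i)] For each $w \in W$ there is a rainbow matching $N_w$ with $V(N_w) \subseteq W \setminus \{w\}$ and $c(N_w) = C$.
\item[\rm (ii)] $\nu(H) = \nu(G) - |C|$.
\item[\rm (iii)] Either $W = \{z\}$, or there is an edge $xy \in N_z$ such that $N_w$ avoids $z$ for all $w \in W \setminus \{x,y\}$.
\item[\rm (iv)] Every edge of $G$ from $W$ to a vertex that is free in $H$ has its colour in~$C$.
\end{enumerate}
\end{lma}

\begin{proof}
Properties (i)--(iii) hold if $C = \emptyset$ and $W$ consists of one free vertex.
Among all choices with $|W| = 3|C|+1$ that satisfy (i)--(iii), take one with $W$ largest.

Suppose that (iv) fails for an edge $vz'$, where $v \in W$ and $z' \in V(H)$ is avoided by an optimal matching $M$ of~$H$.
The matching $M \cup N_v \cup \{vz'\}$ has $\nu(G)+1$ edges, so it is not rainbow.
As $c(vz') \notin C$, some edge $x'y' \in M$ has colour $c(vz')$.
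Add this colour to~$C$, add $x',y',z'$ to~$W$, and put
\[
N'_w =
\begin{cases}
N_w \cup \{x'y'\} & \text{if $w$ lies in the old set $W$,}\\
N_v \cup \{x'y'\} & \text{if $w = z'$,}\\
N_v \cup \{vz'\}  & \text{if $w \in \{x',y'\}$.}
\end{cases}
\]
These matchings satisfy (i) and (iii), with $x',y',z'$ in place of $x,y,z$.
In (ii), the inequality `$\ge$' is witnessed by $M \setminus \{x'y'\}$, and `$\le$' follows from~(i).
This contradicts the choice of~$W$.
\end{proof}

Only part (a) of the next lemma is needed for the theorem; the other parts carry the induction.
The idea is that $W$ has three vertices for each colour in~$C$, and one extra vertex.
We pay for the extra vertex by removing an edge from~$F$ or, at most twice, by increasing~$s$.

\begin{lma} \label{lma:key}
Let $G$ be an edge-coloured graph with $\nu(G) = m$ in which every free vertex has colour degree at least $m+1$.
Then there are a rainbow matching~$F$, a set $B$ of elements of $G$ and a number $s \in \{0,1,2\}$ such that
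\begin{enumerate}
\item[\rm (a)] $|G| + |F| \le 3m+s$;
\item[\rm (b)] $|F| + |B| \le m-s$;
\item[\rm (c)] every element outside $B$ that is avoided by $F$ is also avoided by some optimal matching containing~$F$.
\end{enumerate}
\end{lma}

\begin{proof}
We use induction on $|G|$.
If $|G| = 2m$, let $F$ be an optimal matching, $B = \emptyset$ and $s = 0$.
Otherwise take $C$, $W$, $z$, $H$ and the matchings $N_w$ from Lemma~\ref{lma:adapter}.
By (i) and~(ii), $M \cup N_w$ is optimal in $G$ whenever $M$ is optimal in $H$ and $w \in W$.
Hence $z$ is free in~$G$, and so is every vertex that is free in~$H$.
By~(iv), a vertex of the latter kind has colour degree at least $m+1-|C| = \nu(H)+1$ in~$H$.

The induction hypothesis therefore gives a triple $(F,B,s)$ for~$H$.
Since $|G| = |H|+3|C|+1$ and $m = \nu(H)+|C|$, it satisfies
\begin{equation} \label{eqn:count}
|G| + |F| \le 3m+s+1
\qquad \text{and} \qquad
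|F| + |B| + |C| \le m-s.
\end{equation}

Call a neighbour $u$ of $z$ \emph{good} if the edge $zu$ uses no element of $B \cup C \cup c(F)$.
This set has at most $m-s$ elements and does not contain~$z$.
Among $m+1$ edges of different colours at~$z$, each element other than $z$ is used at most once.
So there are at least $s+1$ good vertices.
For each good $u$, property~(c) for $H$ gives an optimal matching $M_u \supseteq F$ of $H$ that avoids the colour $c(zu)$.
We also have the following.
\begin{enumerate}
\item[$(*)$] Every element of $G$ outside $B \cup C$ that is avoided by $F$ is also avoided by some optimal matching of $G$ containing~$F$.
\end{enumerate}
Indeed, for a vertex $w \in W$ take $M_u \cup N_w$ with any good~$u$.
For any other element take $M \cup N_z$, where $M$ is given by (c) for~$H$.

\medskip
\noindent
\textbf{Case 1: some good vertex $u$ lies on an edge $uv \in F$.}
In $M_u \cup N_z$, replace $uv$ by~$zu$.
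The result is an optimal matching of $G$ that contains $F \setminus \{uv\}$ and avoids both $v$ and $c(uv)$.
Together with $(*)$, this shows that the triple
\[
\bigl( F \setminus \{uv\},\ B \cup C \cup \{u\},\ s \bigr)
\]
satisfies (c) for~$G$.
It satisfies (a) and (b) by~\eqref{eqn:count}.

\medskip
\noindent
\textbf{Case 2: $F$ avoids every good vertex.}
A good vertex in $H$ would be free in $H$ by~(c), contrary to~(iv).
So all good vertices lie in $W \setminus \{z\}$.
In particular $W \ne \{z\}$, and (iii) provides an edge $xy \in N_z$.
If $u \notin \{x,y\}$ were good, then $N_u$ would avoid both $u$ and~$z$, and $M_u \cup N_u \cup \{zu\}$ would be a rainbow matching of size $m+1$.
Thus only $x$ and $y$ can be good.
It follows that $s+1 \le 2$, and by symmetry we may assume that $x$ is good.

In $M_x \cup N_z$, replace $xy$ by~$zx$.
The result is an optimal matching of $G$ that contains $F$ and avoids $c(xy)$.
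Together with $(*)$, this shows that the triple
\[
\bigl( F,\ B \cup (C \setminus \{c(xy)\}),\ s+1 \bigr)
\]
satisfies (c) for~$G$.
As $c(xy) \in C$, it satisfies (a) and (b) by~\eqref{eqn:count}.
\end{proof}

The theorem now follows at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\nu(G) \le k-1$, then every vertex has colour degree at least $\nu(G)+1$.
Lemma~\ref{lma:key}(a) gives $|G| \le 3\nu(G)+2 \le 3k-1$, a contradiction.
\end{proof}

We remark that in a triangle-free graph $x$ and $y$ cannot both be good, so the induction keeps $s \le 1$.
For such graphs, and in particular for bipartite graphs, $3k-1$ vertices are therefore enough.

\section{Non-existence of a rainbow matching of size $k$} \label{sec:lower}

The construction below is Drisko's row-Latin rectangle without a transversal~\cite{Drisko}, viewed as an edge-coloured bipartite graph, with a rainbow clique added on one side.

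\begin{proof}[Proof of Proposition~\ref{prp:lower}]
Take disjoint vertex sets $Y = \{y_i : i \in \mathbb{Z}_k\}$, $X_0$ and $X_1$, with $|X_0| = |X_1| = k-1$.
For $i \in \mathbb{Z}_k$ and $j \in \{0,1\}$, join $y_i$ to every vertex of $X_j$ in colour $i+j \in \mathbb{Z}_k$.
Join each pair of vertices of $Y$ in a new colour of its own.
This graph has $3k-2$ vertices.
Those in $Y$ have colour degree $k+1$, and the others have colour degree~$k$.

Suppose that $M$ is a rainbow matching of size~$k$.
Since every edge meets $Y$ and $|Y| = k$, the edges of $M$ match $Y$ into $X_0 \cup X_1$, and so $c(M) = \mathbb{Z}_k$.
Let $t$ of them meet~$X_1$.
Summing the colours of $M$ gives
\[
\sum_{i \in \mathbb{Z}_k} i \equiv t + \sum_{i \in \mathbb{Z}_k} i \pmod{k},
\]
so $t \in \{0,k\}$.
This is impossible, as $X_0$ and $X_1$ have only $k-1$ vertices each.
\end{proof}

\end{document}
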